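# Structure Formation from a Bulk Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk black hole of the linear dilaton brane-world is known to add a matter-like term to the Friedmann equation. We extend this result to inhomogeneous, nonlinear and self-gravitating configurations by solving the five-dimensional equations and the junction conditions in a gradient expansion. The brane observer sees Einstein gravity coupled to viscous dust. In the Newtonian limit the expansion truncates to a closed system whose only new parameter is the graviton mass gap. We solve its linear perturbations in closed form across matter-radiation equality. They follow cold dark matter on large scales, but a band of sub-parsec modes grows during radiation domination, as fast as the square root of the scale factor. The nonlinear equations of that era coincide with those of the Gregory-Laflamme instability in a large number of dimensions. The only isolated, non-rotating Newtonian equilibrium is the Schrödinger-Poisson soliton. We also correct the relation between the four- and five-dimensional Planck scales.

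## I. Introduction

The linear dilaton (LD) background is a five-dimensional (5D) scalar-gravity solution whose graviton spectrum has a continuum above a gap $\sigma$. Fichet, Megías and Quirós found that a planar black hole in this background enters the brane Friedmann equation as pressureless matter, and proposed it as dark matter [1]. Later work developed the thermodynamics of this fluid [2], its freeze-in production and equilibrium sound speed [3], and a non-dissipative effective theory of holographic fluids [4]. The cosmology in these works is homogeneous. Perturbations and halos were left open in [1], and a recent review still lists perturbation theory as missing [5].

In this work we derive the nonlinear equations of motion of the fluid, including its gravitational field. They show that it clusters as cold dark matter on the scales probed by cosmology. They also show that the homogeneous solution is *unstable* on much shorter scales in the radiation era. The instability is driven by viscosity, so equilibrium arguments cannot detect it.

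Several related results are known when the four-dimensional (4D) metric is not dynamical. We use the logic of the fluid/gravity correspondence [6]. Parnachev and Starinets computed the viscosities and hydrodynamic poles of the LD black hole in little string theory [7]. Emparan, Suzuki and Tanabe found truncated nonlinear equations for black branes in a large number of dimensions [8,9], where the near-horizon geometry is an LD black hole [10]. Our Newtonian equations are theirs with the pressure term replaced by self-gravity. What is new here is their derivation for the brane-world, and the cosmology that follows.

We first solve the bulk with a Kerr-Schild metric and obtain the effective Einstein equation (19). We then derive our central result, the closed system (24)–(26), and check it against known results. Finally we apply it to perturbations, fragmentation and equilibria.

## II. The 5D scalar-gravity system

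We take the model of [1], with bulk action

$$
S=\int d^5x\sqrt{g}\left[\frac{M_5^3}{2}\,{}^{(5)}R-\frac12(\partial\phi)^2+\frac92M_5^3\eta^2e^{2(\bar\phi-\bar v_b)}\right],\qquad \bar\phi=\frac{\phi}{\sqrt{3M_5^3}} . \tag{1}
$$

The bulk is mirrored across a brane of tension $6\eta M_5^3$. Any excess tension is included in the conserved stress tensor $T^b_{\mu\nu}$ of brane matter. A stiff brane potential pins $\bar\phi=\bar v_b$. The gap is $\sigma=3\eta/2$, and we define the length

$$
D\equiv\frac1{3\eta}=\frac1{2\sigma}. \tag{2}
$$

We set $D=1$ in bulk calculations and restore it in 4D results.

Let $\chi=-3(\bar\phi-\bar v_b)$ and $g_{MN}=e^{2\chi/3}\tilde g_{MN}$. The action becomes $\frac12M_5^3\int\sqrt{\tilde g}\,e^\chi[\tilde R+(\partial\chi)^2+1]$, with field equations

$$
\mathcal R_{MN}\equiv\tilde R_{MN}-\tilde\nabla_M\tilde\nabla_N\chi=0,\qquad 
\mathcal S\equiv e^{-\chi}\tilde\Box e^{\chi}-1=0 . \tag{3}
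$$

Off shell, these quantities obey the Bianchi identity

$$
e^{-\chi}\tilde\nabla^M(e^\chi\mathcal R_{MN})=\tfrac12\partial_N(\mathcal R^M{}_M-\mathcal S). \tag{4}
$$

We place the brane at $z=0$ and the bulk at $z<0$. Since $\chi=0$ on the brane, both frames induce the same metric $\bar g_{\mu\nu}$. Let $K_{\mu\nu}$ be the extrinsic curvature of $\tilde g$ for the outward normal $n$. In the Einstein frame it becomes $K_{\mu\nu}+\frac13\bar g_{\mu\nu}\partial_n\chi$, so the Israel condition is

$$
K_{\mu\nu}-(K+\partial_n\chi-1)\,\bar g_{\mu\nu}=\frac{T^b_{\mu\nu}}{2M_5^3}. \tag{5}
$$

Consider first a bulk with no horizon and a slowly varying brane metric $\gamma_{\mu\nu}(x)$, whose Ricci tensor is $R_{\mu\nu}$. Write $d\tilde s^2=dz^2+(\gamma_{\mu\nu}+\delta\gamma_{\mu\nu})dx^\mu dx^\nu$ and $\chi=z+\delta\chi$. At second order in $x$-derivatives, $\mathcal R_{\mu\nu}=\mathcal S=0$ read

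$$
(\partial_z^2+\partial_z)\delta\gamma_{\mu\nu}=2R_{\mu\nu},\qquad 
(\partial_z^2+2\partial_z)\delta\chi=-\tfrac12\partial_z\delta\gamma^\mu{}_\mu . \tag{6}
$$

The solution that does not grow exponentially into the bulk is

$$
d\tilde s_0^2=dz^2+(\gamma_{\mu\nu}+2zR_{\mu\nu}+\dots)dx^\mu dx^\nu,\qquad 
\chi_0=z-\tfrac12zR+\dots \tag{7}
$$

This series extends to every order. The operators in (6) recur with sources polynomial in $z$, and each equation has a unique polynomial solution vanishing at $z=0$. At the first order at which the remaining field equations could fail, (4) gives $(\partial_z+1)\mathcal R_{z\mu}=(\partial_z+2)\mathcal R_{zz}=0$. These have no nonzero polynomial solutions, so the remaining equations also hold.

## III. Inhomogeneous dark matter from the linear dilaton black hole

### A. A Kerr-Schild bulk

With $e^z=(r/r_b)^3$ and an ingoing time coordinate, the black hole of [1] is

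$$
d\tilde s^2=dz^2-dt^2+d\mathbf x^2+m\,e^{-z}(dt+dz)^2,\qquad \chi=z,\qquad m=\frac{r_h^3}{r_b^3}\ll1 . \tag{8}
$$

Here $r_b$ and $r_h$ are the positions of the brane and the horizon. The metric is smooth across the future horizon $z=\ln m$.

To make it inhomogeneous, take the product metric $d\hat s^2=dz^2+\gamma_{\mu\nu}dx^\mu dx^\nu$, a function $m(x,z)>0$, and a vector $u^\mu(x,z)$ with $\gamma_{\mu\nu}u^\mu u^\nu=-1$. Define the null one-form $\ell=dz-u_\mu dx^\mu$, and

$$
\Pi_{MN}=m\,\ell_M\ell_N,\qquad h_{MN}=e^{-z}\Pi_{MN},\qquad F=me^{-z}. \tag{9}
$$

The values of $m$ and $u^\mu$ on the brane are free for now. We extend them into the bulk by imposing $\hat\nabla_M\Pi^{MN}=0$, that is,

$$
\partial_zm=\nabla_\nu(mu^\nu),\qquad \partial_z(mu^\mu)=\nabla_\nu(mu^\nu u^\mu), \tag{10}
$$

where $\nabla$ is the connection of $\gamma$. These equations say that $\ell$ is an affinely parametrized geodesic field and that $m\ell$ is conserved. They are solved by transport along null rays.

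Our ansatz is

$$
d\tilde s^2=d\tilde s_0^2+h_{MN}dx^Mdx^N,\qquad\chi=\chi_0 . \tag{11}
$$

We need it only from the brane to slightly inside the horizon, where $F=O(1)$. For small gradients the rays do not focus in this region. All $O(\cdot)$ estimates below hold in this region, up to powers of $|\ln m|$.

We first evaluate (3) on $\tilde g=\hat g+h$ and $\chi=z$. Set

$$
c_{PMN}=\tfrac12(\hat\nabla_Mh_{PN}+\hat\nabla_Nh_{PM}-\hat\nabla_Ph_{MN}).
$$

For null geodesic $\ell$, the mixed Ricci tensor is exactly linear in $h$ [11]:

$$
\tilde R^M{}_N=\tilde g^{MP}\hat R_{PN}+\hat\nabla_Pc^{PM}{}_N .
$$

Here $\tilde g^{MN}=\hat g^{MN}-h^{MN}$, and the indices of $h$ and $c$ are raised with $\hat g$.

The dilaton term is linear too. With $\dot F=\ell^M\partial_MF$, one has $\ell^Mc_{PMN}=\frac12\dot F\ell_P\ell_N$ and $\ell^Pc_{PMN}=-\frac12\dot F\ell_M\ell_N$. The two connections therefore differ by $c^P{}_{MN}+\frac12F\dot F\ell^P\ell_M\ell_N$. Raising $M$ with $\tilde g$ cancels the quadratic term, so $\tilde\nabla^M\tilde\nabla_Nz=-c^{zM}{}_N$. Using also $\det\tilde g=\det\hat g$, we obtain the exact relations

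$$
\mathcal R^M{}_N=\tilde g^{MP}\hat R_{PN}+e^{-z}\hat\nabla_P(e^zc^{PM}{}_N),\qquad 
\mathcal S=-e^{-z}\hat\nabla_M\Pi^{Mz}=0, \tag{12}
$$

in which

$$
2e^zc^{PM}{}_N=(\hat\nabla^M-\delta^M_z)\Pi^P{}_N+(\hat\nabla_N-\delta_N^z)\Pi^{PM}-(\hat\nabla^P-\delta^P_z)\Pi^M{}_N .
$$

By (10), the divergences of the first two terms reduce to commutators of derivatives. These are proportional to the Riemann tensor of $\gamma$, whose size we denote by $\mathrm{Riem}$.

Now replace $(\hat g,z)$ by the horizonless solution (7), from which it differs by $O(\mathrm{Riem})$. This removes every term independent of $h$ and adds cross terms of order $F\,\mathrm{Riem}$. The ansatz (11) thus gives

$$
\mathcal R^M{}_N=\tfrac12e^{-z}\left(\partial_z-\partial_z^2-\Box_\gamma\right)\Pi^M{}_N+O(F\,\mathrm{Riem}),\qquad \mathcal S=O(F\,\mathrm{Riem}). \tag{13}
$$

We have not expanded in $F$ or in the amplitude of the inhomogeneities.

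### B. Generality of the ansatz

Suppose that the residual (13) is $O(\lambda F)$ for some small $\lambda$. As in [6], we add a correction of the same order. Its $x$-derivatives are of higher order, so it obeys ordinary differential equations on the uniform black hole with the local values of $m$ and $u^\mu$.

Work in the local rest frame, with $t_+=t+z$ and $f=1-F$. Coordinate changes that depend on $z$ bring any correction to the form

$$
d\tilde s^2=-(f-\alpha)dt_+^2+2(1+\beta)dt_+dz+2A_i\,dt_+dx^i+(\delta_{ij}+s_{ij})dx^idx^j,\qquad \chi=z-\tfrac12s_{ii}. \tag{14}
$$

With primes denoting $\partial_z$, the linearized equations include

$$
\begin{aligned}
\delta\mathcal R_{ij}&=-\tfrac12e^{-z}(e^zfs_{ij}')', &\qquad \delta\mathcal R_{zi}&=\tfrac12e^{-z}(e^zA_i')',\\
\delta\mathcal R_{zz}&=\beta', & \delta(\mathcal S-\mathcal R_{ii}+f\mathcal R_{zz})&=-e^{-z}(e^z\alpha)'-2\beta .
\end{aligned} \tag{15}
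$$

These eleven equations can be integrated for any smooth source. Regularity at $f=0$ fixes six integration constants in $s_{ij}$. The other fourteen only redefine $\gamma_{\mu\nu}$, $u^\mu$ and $m$. We fix them by setting $s_{ij}=A_i=A_i'=\alpha=\beta=0$ on the brane. The correction is then unique, and direct integration shows that it is $O(\lambda F)$.

Five equations remain. Once the eleven above are solved, (4) gives $\mathcal R_{t_+z}=0$ and $(e^z\mathcal R^z{}_\mu)'=0$ at this order. It therefore suffices to impose

$$
\mathcal R^z{}_\mu\big|_{z=0}=0 . \tag{16}
$$

This is the Codazzi constraint, equivalent to the conservation of the left side of (5). Each of its terms contains an $x$-derivative, so the correction does not enter it at order $\lambda$.

Hence a regular solution exists at order $\lambda$ if and only if the residual satisfies (16) at that order. That solution differs from the ansatz by $O(\lambda F)$.

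### C. The effective Einstein equation

Take $\partial_\mu=O(\epsilon)$ with $\epsilon\ll1$, and allow relativistic velocities. Then $\mathrm{Riem}=O(\epsilon^2)$, and we take $m=O(\epsilon^2)$, as the Einstein equation below requires.

At first order the residual is $\frac12e^{-z}\partial_z\Pi^M{}_N$, and (16) becomes

$$
\partial_z(mu^\mu)=\nabla_\nu(mu^\nu u^\mu)=O(\epsilon^2m). \tag{17}
$$

These are the full equations of relativistic dust. They make all of $\partial_z\Pi_{MN}$ second order, so (11) is the solution up to $O(\epsilon^2F)$.

On the brane the lapse is $1+m/2$, the shift is $-mu_\mu$, and $\bar g_{\mu\nu}=\gamma_{\mu\nu}+mu_\mu u_\nu$. Up to $O(\epsilon^4)$,

$$
K_{\mu\nu}=R_{\mu\nu}-\tfrac12mu_\mu u_\nu+\nabla_{(\mu}(mu_{\nu)}),\qquad 
K=R+\tfrac12m,\qquad \partial_n\chi=1-\tfrac12R-\tfrac12m . \tag{18}
$$

The Einstein tensors of $\bar g$ and $\gamma$ agree to the same accuracy. Inserting (18) in (5), we find

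$$
M_{\rm Pl}^2\,{}^{(4)}G_{\mu\nu}=T^b_{\mu\nu}+T^{\rm eff}_{\mu\nu},\qquad 
T^{\rm eff}_{\mu\nu}=\rho\,u_\mu u_\nu-2D\,\nabla_{(\mu}(\rho\,u_{\nu)}), \tag{19}
$$

up to relative corrections $O(\epsilon^2)$, where

$$
\rho=3\eta M_5^3\,m,\qquad M_{\rm Pl}^2=\frac1{8\pi G}=\frac{2M_5^3}{3\eta}=\frac{M_5^3}{\sigma}. \tag{20}
$$

At leading order the bulk black hole is therefore cold dark matter for any smooth long-wavelength flow. This includes super-horizon perturbations, vorticity and large density contrasts.

To interpret the gradient term, define $U^\mu=u^\mu-D(\gamma^{\mu\nu}+u^\mu u^\nu)\partial_\nu\ln\rho$ and $\rho_L=\rho(1-2D\nabla\!\cdot u)$. Using (17), to first order

$$
T^{\rm eff}_{\mu\nu}=\rho_LU_\mu U_\nu-2D\rho_L\nabla_{(\mu}U_{\nu)} . \tag{21}
$$

The shear viscosity is $D\rho$ and the bulk viscosity is $\frac23D\rho$. The horizon temperature is $T_H=1/(4\pi D)$ and the entropy density is $\rho/T_H$. The ratio of shear viscosity to entropy is thus $1/4\pi$, and the ratio of bulk to shear viscosity is $2/d$ in $d=3$ spatial dimensions. Both agree with [7].

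For a homogeneous universe, $\rho$ agrees with the density of [1] when written in 5D parameters. Two other results change.

*i) The equation of state.* Eq. (21) gives

$$
w_{\rm eff}=-2DH=-\frac H\sigma . \tag{22}
$$

The departure from dust is first order in $H/\eta$, whereas [1] estimated it to be second order.

*ii) The Planck scale.* Refs. [1,3] use $M_{\rm Pl}^2=M_5^3/\eta$, obtained by evaluating the projected bulk terms on a static solution. This omits the term $-R/2$ in $\partial_n\chi$. Restoring it adds $-\frac1{12}R\,\bar g_{\mu\nu}$ to the right side of their Einstein equation, whose trace then gives (20). As a check, the norm of the graviton zero mode is $2M_5^3\int_{-\infty}^0e^{3\eta z}dz=M_5^3/\sigma$. The dark matter fraction becomes $\Omega_{\rm DM}=\frac32(\eta/H)^2(r_h/r_b)^3$.

## IV. The Newtonian limit

When $Dk^2$ is comparable to the rate of evolution, with $k$ a physical wavenumber, second-order stresses are as large as the viscous ones. Eq. (19) is then insufficient. This regime is captured by the scaling

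$$
\partial_i,\ u^i=O(\epsilon),\qquad \partial_t,\ \Psi,\ \gamma_{ij}-\delta_{ij}=O(\epsilon^2),\qquad \gamma_{0i}=O(\epsilon^3),\qquad m=O(\epsilon^4),
$$

with $\gamma_{00}=-(1+2\Psi)$. Now $\mathrm{Riem}=O(\epsilon^4)$, and (10) shows that $\partial_z$ acts on $m$ and $u^i$ as $O(\epsilon^2)$.

For $a,b\in\{t,z\}$, the operator in (13) gives

$$
\begin{aligned}
(\partial_z-\partial_z^2-\Box_\gamma)\Pi_{ab}&=(\partial_z-\nabla^2)m+O(\epsilon^4m),\\
(\partial_z-\partial_z^2-\Box_\gamma)\Pi_{ai}&=-(\partial_z-\nabla^2)(mu_i)+O(\epsilon^4m),\\
(\partial_z-\partial_z^2-\Box_\gamma)\Pi_{ij}&=O(\epsilon^4m).
\end{aligned} \tag{23}
$$

From here on $\nabla$ is the flat spatial gradient.

At order $\epsilon^2$, the constraint (16) requires $\partial_zm=\nabla^2m$ on the brane. Each further $z$-derivative costs $\epsilon^2$, so this cancels the whole residual of order $\epsilon^2$ throughout the bulk. No correction arises at that order. At order $\epsilon^3$, (16) requires $\partial_z(m\mathbf u)=\nabla^2(m\mathbf u)$, which likewise cancels the whole residual. These two conditions are therefore necessary and sufficient for a regular solution through order $\epsilon^3$.

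We eliminate $\partial_z$ with (10), using $\Gamma^i_{00}=\partial_i\Psi$. The junction condition at its leading order $\epsilon^4$ is again the Einstein equation with source $T^b_{\mu\nu}+\rho u_\mu u_\nu$. Its $R_{00}$ component determines $\Psi$. The other components determine $\gamma_{ij}$ and $\gamma_{0i}$, which do not feed back. We arrive at

$$
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=D\nabla^2\rho, \tag{24}
$$

$$
\partial_t(\rho\mathbf u)+\nabla\cdot(\rho\,\mathbf u\otimes\mathbf u)=D\nabla^2(\rho\mathbf u)-\rho\nabla\Psi, \tag{25}
$$

$$
\nabla^2\Psi=4\pi G\,(\rho+\rho_b+3P_b). \tag{26}
$$

This is the central result: *the bulk black hole is self-gravitating dust whose mass and momentum both diffuse, with diffusion constant $1/(2\sigma)$.* Spatial parity makes the expansion proceed in powers of $\epsilon^2$, so the relative corrections are $O(\epsilon^2)$. Every error term in (13) is proportional to $F$, so (24) and (25) remain accurate when the fluid is a small fraction of the total density.

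We can make two checks.

First, linearize about a uniform fluid without gravity. The transverse modes obey $\omega=-iDk^2$, and the longitudinal ones obey $(\omega+iDk^2)^2=0$. The worldsheet computation of [7] finds exactly a simple shear pole and a double sound pole at $\omega=-ik^2/(4\pi T_H)$. As noted there, first-order hydrodynamics does not produce the double pole, so this tests our second-order terms.

Second, take flat $\gamma$, $\mathbf u=0$ and $m=m(t_+,\mathbf x)$. Then (12) shows that the bulk equations hold *exactly* whenever $\partial_{t_+}m=\nabla^2m$, in agreement with (24). Similar heat-equation solutions are known in three dimensions [12].

## V. Structure formation

### A. Cosmological perturbations

Introduce $\mathbf X=\mathbf x/a$, $d\tau=dt/a^2$, $\varrho=a^3\rho$, $\mathbf p=a(\mathbf u-H\mathbf x)$ and $\delta\Psi=\Psi+\ddot a\,\mathbf x^2/(2a)$. Because $\nabla^2(\rho H\mathbf x)=H\mathbf x\nabla^2\rho+2H\nabla\rho$, the Hubble flow generates an extra force. With gradients now taken in $\mathbf X$, (24) and (25) become

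$$
\begin{aligned}
(\partial_\tau-D\nabla^2)\varrho+\nabla\cdot(\varrho\mathbf p)&=0,\\
(\partial_\tau-D\nabla^2)(\varrho\mathbf p)+\nabla\cdot(\varrho\,\mathbf p\otimes\mathbf p)&=2Da^2H\,\nabla\varrho-a^2\varrho\nabla\delta\Psi .
\end{aligned} \tag{27}
$$

We take the brane matter to be smooth, as is appropriate far below its Jeans length. A density contrast $\delta$ of comoving wavenumber $k$, on the mean density $\bar\rho$, then obeys

$$
(\partial_\tau+Dk^2)^2\delta=\left(2Da^2Hk^2+4\pi Ga^4\bar\rho\right)\delta . \tag{28}
$$

In cosmic time, with $\kappa=Dk^2/a^2$, this reads

$$
\ddot\delta+2(H+\kappa)\dot\delta+\kappa(\kappa-2H)\delta=4\pi G\bar\rho\,\delta . \tag{29}
$$

For a universe of matter and radiation, let $Y=a/a_{\rm eq}$ and $H^2=H_r^2(1+Y)/Y^4$. Define

$$
k_*^2=\sigma a_{\rm eq}^2H_r,\qquad q=\frac k{k_*},\qquad \xi=\frac{\sqrt{1+Y}-1}2,\qquad n(n+1)=\frac{6\,\Omega_{\rm DM}}{\Omega_m},\quad n>0 . \tag{30}
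$$

Then $Y=4\xi(1+\xi)$, $\dot\xi=H_r/(4Y)$ and $\kappa=q^2H_r/(2Y^2)$. It follows that $\int\kappa\,dt=\frac12q^2\ln[\xi/(1+\xi)]$. Setting $\delta=y\,e^{-\int\kappa dt}$ turns (29) into $\ddot y+2H\dot y=(2H\kappa+4\pi G\bar\rho)y$, or

$$
\frac d{d\xi}\left[\xi(1+\xi)\frac{dy}{d\xi}\right]=\left[n(n+1)+\frac{q^2}\xi+\frac{q^2}{1+\xi}\right]y . \tag{31}
$$

This equation has three regular singular points. The exponents are $\pm q$ at $\xi=0$ and $\pm iq$ at $\xi=-1$, while $y\sim\xi^n$ or $\xi^{-n-1}$ at infinity. Its solutions give

$$
\delta_\pm=\xi^{\pm q-q^2/2}(1+\xi)^{iq+q^2/2}\;{}_2F_1(\pm q+iq-n,\ \pm q+iq+n+1;\ 1\pm2q;\ -\xi). \tag{32}
$$

When $2q$ is an integer, $\delta_-$ is replaced by the usual logarithmic solution. At $q=0$, (31) is the Mészáros equation of cold dark matter [13].

Deep in the radiation era, with $N=\ln(a/a_i)$, the general solution is

$$
\delta=e^{-q^2N/2}\left[\delta_i\cosh qN+C\,\frac{\sinh qN}q\right]. \tag{33}
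$$

There are three regimes:

- For $qN\ll1$ and $q\ll1$ we recover the cold dark matter behavior $\delta_i+CN$.
- For $0<q<2$ there is a power-law growing mode, $\delta_+\propto a^{q-q^2/2}$. It is fastest at $q=1$, where $\delta_+\propto a^{1/2}$.
- For $q>2$ both modes decay.

Using $a_{\rm eq}^2H_r=H_0\sqrt{\Omega_r}\simeq1.4\times10^{-35}$ eV, and ignoring changes in the number of relativistic species,

$$
k_*\simeq6\times10^4\ {\rm pc}^{-1}\left(\frac\sigma{10\ {\rm meV}}\right)^{1/2},\qquad 
M_*\simeq2\times10^{-20}M_\odot\left(\frac\sigma{10\ {\rm meV}}\right)^{-3/2}. \tag{34}
$$

Here $M_*$ is the dark matter mass within a comoving radius $\pi/k_*$. Fifth-force tests require $\sigma\gtrsim10$ meV [1]. All modes with $k<10^3\,{\rm Mpc}^{-1}$ therefore have $q\lesssim2\times10^{-8}$, and their linear evolution is that of cold dark matter.

The fastest mode has $k_*/a=\sqrt{\sigma H}$, which lies between $H$ and $\sigma$. It obeys the scaling of Sec. IV with $\epsilon^2\sim H/\sigma$. The instability thus lies within the range of the expansion, whose accuracy improves with time.

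The large-$\xi$ limit of (32) gives the amplitude in the matter era,

$$
\delta_+\to\frac{\Gamma(1+2q)\,\Gamma(2n+1)}{|\Gamma(n+1+q+iq)|^2}\left(\frac Y4\right)^{n/2}. \tag{35}
$$

For $q=1$ and $n=2$, a growing mode of initial amplitude $\delta_i$ becomes $0.88\,\delta_i\,(a_{\rm eq}/a_i)^{1/2}\,Y$. The corresponding cold dark matter mode becomes $1.5\,\delta_iY$. If the fluid is in place at a temperature near 100 MeV, then $a_{\rm eq}/a_i\sim10^8$ and the extra growth is of order $10^4$.

### B. The nonlinear instability

In the radiation era $a^2H$ is constant. Self-gravity is negligible at $k\sim k_*$ as long as $\rho\ll\rho_b$. Measure $\mathbf X$ in units of $1/(2k_*)$, $\tau$ in units of $1/(4Dk_*^2)$, and $\mathbf p$ in units of $2Dk_*$. With $\mathbf j=\varrho\mathbf p$, the system (27) loses all its parameters:

$$
\partial_\tau\varrho-\nabla^2\varrho=-\nabla\cdot\mathbf j,\qquad 
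\partial_\tau\mathbf j-\nabla^2\mathbf j=\nabla\varrho-\nabla\cdot\frac{\mathbf j\otimes\mathbf j}{\varrho}. \tag{36}
$$

These are precisely the equations of an asymptotically flat black brane in a large number of dimensions [8,9], with time $\tau=2\ln a+\text{const}$. The instability of the brane-world thus maps onto the Gregory-Laflamme instability [14] at the nonlinear level, and every known solution of (36) gives a radiation-era cosmology.

In particular, the Gaussian solution [8,15] is $\varrho\propto e^{-\mathbf X^2/2}$, $\mathbf j=\nabla\varrho$, as substitution in (36) confirms. In the original units it is

$$
\rho\propto a^{-3}\exp(-2k_*^2\mathbf X^2). \tag{37}
$$

It describes an isolated lump of arbitrary mass and fixed comoving size.

### C. Self-gravitating equilibria

Return to (24)–(26), with no expansion or brane matter. Assume that $\rho>0$ is smooth and decays fast enough for boundary terms to vanish. Following [9], use the velocity $\mathbf v=\mathbf u-D\nabla\ln\rho$. Then (24) is the ordinary continuity equation, and the flux of $\rho v_i$ is

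$$
\rho u_iu_j-D\partial_j(\rho u_i)-D\partial_i(\rho v_j)=\rho v_iv_j-2D\rho\,\partial_{(i}v_{j)}-D^2\rho\,\partial_i\partial_j\ln\rho .
$$

With $\psi=\sqrt\rho$, the identity $\partial_j(\rho\,\partial_i\partial_j\ln\rho)=2\rho\,\partial_i(\nabla^2\psi/\psi)$ gives

$$
(\partial_t+\mathbf v\cdot\nabla)v_i=-\partial_i\left(\Psi-\frac{\nabla^2\psi}{2\sigma^2\psi}\right)+\frac1{\sigma\rho}\partial_j\big(\rho\,\partial_{(i}v_{j)}\big). \tag{38}
$$

This is the Madelung equation for particles of mass $\sigma$, with an added viscous force. The "quantum pressure" here comes from classical 5D gravity.

Multiplying (38) by $\rho v_i$ and integrating, we find

$$
E=\int\left[\frac12\rho\mathbf v^2+\frac{|\nabla\psi|^2}{2\sigma^2}+\frac12\rho\Psi\right],\qquad 
\frac{dE}{dt}=-\frac1\sigma\int\rho\,\partial_{(i}v_{j)}\partial_{(i}v_{j)}\le0 . \tag{39}
$$

A stationary state must therefore move rigidly. If its momentum and angular momentum vanish, then $\mathbf v=0$, and (38) reduces to

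$$
-\frac1{2\sigma^2}\nabla^2\psi+\Psi\psi=e\,\psi,\qquad\nabla^2\Psi=4\pi G\psi^2, \tag{40}
$$

with $e$ constant. Let $E_g$ and $W$ be the second and third terms of $E$, and let $M=\int\rho$. The virial identity $2E_g+W=0$ gives $eM=E_g+2W=-3E_g<0$.

For $e<0$, every positive $H^1(\mathbb R^3)$ solution of (40) is radial about some point, and it is unique up to translation [16,17]. Changing $e$ only rescales the solution, so there is exactly one equilibrium for each mass. It minimizes $E_g+W$ at fixed $M$ [16], and is therefore the absolute minimum of the non-increasing functional $E$. Its half-mass radius is [18]

$$
R_{1/2}\simeq\frac{3.9}{GM\sigma^2}. \tag{41}
$$

The Newtonian limit applies for $M\ll1/(G\sigma)\simeq10^{-8}M_\odot\,(10\ {\rm meV}/\sigma)$.

In 5D this soliton is a static black hole that does not touch the brane, with its horizon at $z\simeq\ln m(\mathbf x)$. The expansion describes it except in the far tail, where $\epsilon^2|\ln m|$ is no longer small and the remaining mass is exponentially small. Eq. (40) also governs the self-gravitating strings of Horowitz and Polchinski [19], another system with Hagedorn thermodynamics.

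## VI. Discussion

*Why is the fluid pressureless?* Ref. [1] observed a cancellation between the Weyl and scalar pressures and left its origin open. In (18), a pressure could only come from $K+\partial_n\chi$. The black hole contributes $-\frac12\Pi^\mu{}_\mu$ to the first term and $-\frac12\Pi^z{}_z$ to the second. Their sum is proportional to the 5D trace of $\Pi$, which vanishes because $\ell$ is null. Dust on the brane is the projection of a null flow in the bulk, whatever the state of motion.

*Origin of the instability.* By (22), the expanding fluid is under a tension proportional to its density, so denser regions pull harder. This acts as a squared sound speed $-H/\sigma$. The equilibrium value found in [3] is $+m/2\le\frac34H^2/\sigma^2$, which is parametrically smaller. The instability is also distinct from the one in [4], which requires a negative equilibrium value. Enhanced clustering has been noticed in phenomenological models of viscous dark matter [20]. Here the coefficients, including the one that cuts off the unstable band, are fixed by the bulk.

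*Range of validity.* Our results hold in a gradient expansion, whose convergence we do not address. They apply after production of the fluid has ended, and they exclude modes of frequency $\sigma$ and above. Classical gravity also requires the Einstein-frame curvature at the horizon, $\eta^2m^{-2/3}$, to lie below $M_5^2$. Parametrically this means $\rho\gg\eta^4$. The mean density satisfies this through equality if $\sigma\ll1$ eV. Today's mean density, about $(2\ {\rm meV})^4$, does not. This limitation applies equally to the homogeneous solution.

## VII. Prospects

*Seeds.* Eq. (32) gives the amplification of a mode, but not its initial amplitude. Computing the spectrum at $k_*$ produced by freeze-in [3] would decide whether the fluid breaks into lumps before equality.

*Galactic halos.* By Sec. V C, a galactic halo cannot be a smooth, isolated, non-rotating equilibrium of this fluid. A swarm of compact lumps could instead behave as collisionless matter. We have not shown that this is the outcome of cosmological evolution, but the question can now be studied with the three-dimensional system (24)–(26).
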